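\documentclass[11pt]{amsart}

\usepackage{amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{re}[theo]{Remark}

\subjclass{14R99, 14P10, 58K15}

\title[A short proof of the Thom Conjecture for proper mappings]
{A short proof of the Thom Conjecture for proper polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Two mappings have the same topological type if they differ by
homeomorphisms of the source and of the target. Z. Jelonek proved
that the proper members of an algebraic family of polynomial
mappings between smooth irreducible complex affine varieties have
finitely many topological types. We deduce this from Hardt's
triviality theorem for semialgebraic sets and one elementary lemma
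of point-set topology. The proof uses neither smoothness nor
irreducibility, and it uses properness only to know that the fibers
are finite. In particular, real or complex polynomial mappings of
bounded degree with finite fibers, proper or not, have finitely many
topological types.
\end{abstract}

\maketitle

\section{Introduction}

Continuous mappings $f,g:X\to Y$ are called {\it topologically
equivalent}, or of the same {\it topological type}, when
$g=\Psi\circ f\circ\Phi$ for some homeomorphisms $\Phi$ of $X$ and
$\Psi$ of $Y$. Answering a conjecture of R. Thom, T. Fukuda
\cite{fuk} proved that the polynomials $\C^n\to\C$ of degree at most
$k$ fall into finitely many types. For mappings $\C^n\to\C^p$ the
analogous statement holds when $n=p=2$ (K. Aoki and H. Noguchi
\cite{a-n}) and fails when $n,p,k\ge 4$ (I. Nakai \cite{nak}); see
\cite{hil} for a survey. Z. Jelonek \cite[Theorem 3.5]{jel} (see
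also \cite{jel1}) discovered that properness restores finiteness in
all dimensions:

\medskip
{\it For smooth irreducible complex affine varieties $X$ and $Y$,
the proper members of any algebraic family of polynomial mappings
$X\to Y$ have finitely many topological types.}
\medskip

His proof follows the images and bifurcation sets of the mappings
through the family. It trivializes them by resolution of
singularities and Thom's first isotopy lemma, counts the coverings
of the complement of the bifurcation set by M. Hall's theorem on
subgroups of finite index, extends isomorphisms of coverings across
the bifurcation set, and ends with an induction on the dimension of
the parameter space. Here we give a proof in which Hardt's theorem
takes the place of the isotopy lemma, and all the other steps are
replaced by Lemma \ref{key}, which needs only compactness and the
intermediate value theorem.

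Here is the argument. Given a family $f_m:X\to Y$, $m\in M$, put
$G(m,x)=(m,f_m(x))$. Hardt's theorem provides

1) a finite partition of $M\times Y$ into sets $A_j$ over which $G$
is trivial,

2) a finite partition of $M$ into path-connected sets $M_i$ over
which $M\times Y$, together with its subsets $A_j$, is trivial.

\smallskip
Let the parameter run along a path in $M_i$. By 2), the points of
$Y$ move along with it, each staying in its own set $A_j$. By 1),
their preimages follow them. This defines a bijection of $X$. The
real issue is its continuity, because the trivializations over
different sets $A_j$ are unrelated. Hardt's theorem says nothing
about this; it applies just as well to Nakai's counterexamples.
Lemma \ref{key} shows that continuity is automatic when the fibers
are finite.

The plan of straightening the target first and then lifting to the
source is that of \cite{jel}, where paths of parameters also appear
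(in Section 4), and of Thom's second isotopy lemma \cite{mat}. A
precedent for the role of finite fibers is Hardt's triangulation of
proper light subanalytic mappings \cite{har1}. The proof of Lemma
\ref{key} adapts the classical small-sphere argument which shows
that a mapping is proper near an isolated point of a fiber.

The proof works over $\R$ as well. This does not conflict with
Thom's family of proper polynomial mappings $\R^3\to\R^3$ with
infinitely many types (\cite{thom}, recalled in \cite{jel}), since
each of those mappings contracts a circle. The only difference
between the two fields is that a compact complex affine algebraic
set is finite.

\begin{re}
Varieties are complex and may be singular or reducible. As in
\cite{jel}, regular mappings of affine varieties are called
polynomial. Topological terms refer to the Euclidean topology unless
the Zariski topology is named. A mapping is {\it quasi-finite} if
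all its fibers are finite, possibly empty. We write $I=[0,1]$.
\end{re}

\section{Level sets}

\begin{defi}
A {\it thread} in $I\times X$ is the graph
$\{(t,\gamma(t)):t\in I\}$ of a continuous path $\gamma:I\to X$.
\end{defi}

\begin{lem}\label{key}
Let $X\subset\R^n$ be closed, let $Y$ be a Hausdorff space, and let
$g:I\times X\ni(t,x)\mapsto g_t(x)\in Y$ be continuous. Assume that
every non-empty level set $g^{-1}(y)$ is a union of finitely many
pairwise disjoint threads. Then $g_1\circ\Phi=g_0$ for some
homeomorphism $\Phi:X\to X$.
\end{lem}

\begin{proof}
The threads of all the level sets form a partition of $I\times X$.
For $x\in X$ let $\gamma_x$ be the path whose graph is the thread
through $(0,x)$, and put $\Phi(x)=\gamma_x(1)$. A thread meets each
of $\{0\}\times X$ and $\{1\}\times X$ exactly once, so $\Phi$ is a
bijection. Since $g$ is constant on each of our threads,
$g_1\circ\Phi=g_0$.

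Fix $x\in X$ and let $y=g_0(x)$. The threads of $g^{-1}(y)$ are
compact, disjoint and finite in number. Hence for every sufficiently
small $\epsilon>0$ the tube
$$S=\{(t,z)\in I\times X:\ \|z-\gamma_x(t)\|=\epsilon\}$$
does not meet $g^{-1}(y)$. It is closed and bounded in $\R^{1+n}$,
so $g(S)$ is compact, and $y\notin g(S)$. Therefore
$$V=\{x'\in X:\ \|x'-x\|<\epsilon,\ \ g_0(x')\notin g(S)\}$$
is an open neighborhood of $x$.

Let $x'\in V$. On the graph of $\gamma_{x'}$ the mapping $g$ has the
constant value $g_0(x')\notin g(S)$, so this graph does not meet
$S$. Thus the continuous function
$t\mapsto\|\gamma_{x'}(t)-\gamma_x(t)\|$ is less than $\epsilon$ at
$t=0$ and is never equal to $\epsilon$. At $t=1$ this gives
$\|\Phi(x')-\Phi(x)\|<\epsilon$. So $\Phi$ is continuous. Replacing
$t$ by $1-t$ shows that $\Phi^{-1}$ is continuous too.
\end{proof}

\section{Main result}

A continuous mapping $q:V\to W$ is {\it trivial over} $T\subset W$
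if there are a space $E$, possibly empty, and a homeomorphism
$h:T\times E\to q^{-1}(T)$ with $q(h(w,e))=w$. The trivialization
$h$ is {\it compatible} with $A\subset V$ if $h^{-1}(A)=T\times E'$
for some $E'\subset E$. We use Hardt's theorem in its textbook form
(\cite{har}, \cite[Theorem 9.3.2]{bcr}):

\begin{theo}[Hardt]\label{hardt}
Let $q:V\to W$ be a continuous semialgebraic mapping of
semialgebraic sets and let $A_1,\dots,A_r$ ($r\ge0$) be
semialgebraic subsets of $V$. Then $W$ has a finite partition into
semialgebraic sets, over each of which $q$ has a semialgebraic
trivialization compatible with $A_1,\dots,A_r$.
\end{theo}

The sets of the partition can be taken path-connected, because a
semialgebraic set has finitely many path components and they are
semialgebraic \cite[Sections 2.4 and 2.5]{bcr}.

\begin{defi}
A {\it family} of mappings from $X$ to $Y$ is a continuous mapping
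$F:M\times X\to Y$, and its {\it members} are $f_m=F(m,\cdot)$,
$m\in M$. It is {\it semialgebraic} if $M,X,Y$ and $F$ are
semialgebraic. It is {\it algebraic} if $M$ is an algebraic variety,
$X,Y$ are affine varieties and $F$ is regular.
\end{defi}

\begin{theo}\label{semi}
Let $F:M\times X\to Y$ be a semialgebraic family, with $X$ closed in
$\R^n$. Then its quasi-finite members have finitely many topological
types.
\end{theo}

\begin{proof}
Apply Theorem \ref{hardt} to
$$G:M\times X\ni(m,x)\mapsto(m,f_m(x))\in M\times Y.$$
We get a semialgebraic partition $A_1,\dots,A_r$ of $M\times Y$ and
trivializations $\theta_j:A_j\times E_j\to G^{-1}(A_j)$. Apply it
again to the projection $M\times Y\to M$ and the subsets
$A_1,\dots,A_r$. We get a partition of $M$ into path-connected sets
$M_1,\dots,M_s$. It suffices to prove that if $m_0,m_1$ lie in the
same $M_i$ and $f_{m_0}$ is quasi-finite, then $f_{m_1}$ is
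topologically equivalent to $f_{m_0}$.

Identifying its model fiber with the fiber over $m_0$, we write the
trivialization over $M_i$ as a homeomorphism
$$h:M_i\times Y\ni(m,y)\mapsto(m,\Psi_m(y))\in M_i\times Y,
\qquad \Psi_{m_0}={\rm id}.$$
Join $m_0$ to $m_1$ by a path $t\mapsto m_t$ in $M_i$ and put
$$g(t,x)=\Psi_{m_t}^{-1}(f_{m_t}(x)).$$
The mapping $g:I\times X\to Y$ is continuous, being the second
component of $h^{-1}(G(m_t,x))$.

Fix $y\in Y$. Since $h$ is compatible with $A_1,\dots,A_r$, the path
$\alpha(t)=h(m_t,y)$ stays in a single set $A_j$. So each $e\in E_j$
defines a continuous path $\gamma_e:I\to X$ by
$$\theta_j(\alpha(t),e)=(m_t,\gamma_e(t)).$$
The graphs of these paths are pairwise disjoint, as $\theta_j$ is
injective. Their union is $g^{-1}(y)$, because
$$g(t,x)=y\iff G(m_t,x)=\alpha(t)\iff
x=\gamma_e(t)\ \text{ for some } e\in E_j.$$
They are finite in number, since the points $\gamma_e(0)$ are
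distinct and lie in $f_{m_0}^{-1}(y)$. Lemma \ref{key} now gives a
homeomorphism $\Phi:X\to X$ with
\[
\Psi_{m_1}^{-1}\circ f_{m_1}\circ\Phi=f_{m_0}.\qedhere
\]
\end{proof}

Jelonek's theorem follows, with fewer hypotheses:

\begin{theo}\label{main}
Let $X,Y$ be complex affine varieties. In every algebraic family of
polynomial mappings from $X$ to $Y$ the quasi-finite members, and in
particular the proper members, have finitely many topological types.
\end{theo}

\begin{proof}
The parameter variety $M$ is a finite union of affine open subsets,
so we may take it to be affine. Then $M,X,Y$ are closed algebraic
subsets of spaces $\C^N=\R^{2N}$, the family is given by
polynomials, and Theorem \ref{semi} applies.

A proper member is quasi-finite. Indeed, each of its fibers is a
compact affine algebraic set. The image of such a set under a
coordinate function is a bounded constructible subset of $\C$, hence
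is finite.
\end{proof}

Taking the coefficients as parameters in Theorems \ref{main} and
\ref{semi}, we obtain:

\begin{co}
For fixed $n,p,k$ the quasi-finite polynomial mappings $\C^n\to\C^p$
of degree at most $k$, which include the proper ones, have finitely
many topological types. So do the quasi-finite polynomial mappings
$\R^n\to\R^p$ of degree at most $k$. \qed
\end{co}

\begin{re}
The homeomorphisms constructed above are semialgebraic. For
$\Psi_{m_1}$ this is part of Theorem \ref{hardt}. The mapping $\Phi$
is given by finitely many semialgebraic rules: if
$(m_0,x)=\theta_j((m_0,y),e)$, then
$(m_1,\Phi(x))=\theta_j(h(m_1,y),e)$.
\end{re}

\section{Families of quasi-finite mappings}

Jelonek also proved that the general members of an irreducible
family of proper mappings are all equivalent \cite[Theorem
4.3]{jel}. As a supplement, we show that Lemma \ref{key} gives this
too. To obtain a Zariski open set of parameters we replace Hardt's
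theorem by its standard complex counterpart.

\begin{theo}[Verdier]\label{verdier}
Let $q:V\to W$ be a polynomial mapping of affine varieties, with $W$
irreducible, and let $A_1,\dots,A_r$ be constructible subsets of
$V$. There is a non-empty Zariski open set $U\subset W$ each point
of which has a neighborhood over which $q$ has a trivialization
compatible with $A_1,\dots,A_r$.
\end{theo}

For $r=0$ this is \cite[Corollaire 5.1]{ver}. It is proved by
stratifying a compactification of $q$ and applying the isotopy
theorem \cite[Th\'eor\`eme 4.14]{ver}, whose trivializations
preserve the strata. Choosing the stratification so that each $A_j$
is a union of strata gives the form stated here.

\begin{theo}
Let $F:M\times X\to Y$ be an algebraic family all of whose members
are quasi-finite (for instance, proper), and let $M$ be irreducible.
Then the topological type of $f_m$ is constant on a non-empty
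Zariski open subset of $M$.
\end{theo}

\begin{proof}
Shrink $M$ so that it is smooth and affine, and define $G$ as
before. Apply Theorem \ref{verdier} to $G$ over each irreducible
component of $M\times Y$, then over the components of the closed
subsets left over, and so on. The dimension drops at each step, so
$M\times Y$ is covered by finitely many constructible sets $A_j$
over each of which $G$ is locally trivial. Let $U\subset M$ be given
by Theorem \ref{verdier} for the projection $M\times Y\to M$ and
these sets.

Each $m_0\in U$ has a path-connected neighborhood $T$ over which the
projection has a trivialization $h$ compatible with all $A_j$. For
$m_1\in T$ and $y\in Y$ define $g$ and $\alpha$ as in the proof of
Theorem \ref{semi}. The projection $g^{-1}(y)\to I$ is the pull-back
of $G$ by the path $\alpha$, which stays in one $A_j$. So it is a
finite covering of $I$, possibly empty, and $g^{-1}(y)$ is a finite
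disjoint union of threads. By Lemma \ref{key}, $f_{m_1}$ is
equivalent to $f_{m_0}$. Thus the type of $f_m$ is locally constant
on $U$, and $U$ is connected because $M$ is irreducible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a-n} K. Aoki, H. Noguchi, {\it On topological types of
polynomial map germs of plane to plane}, Mem. School Sci. Engrg.
Waseda Univ. 44 (1980), 133--156.

\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, {\it Real Algebraic
Geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem{hil} B. El Hilany, {\it Around the topological
classification problem of polynomial maps: A survey},
arXiv:2501.03828.

\bibitem{fuk} T. Fukuda, {\it Types topologiques des polyn\^omes},
Publ. Math. IH\'ES 46 (1976), 87--106.

\bibitem{har1} R. Hardt, {\it Triangulation of subanalytic sets and
proper light subanalytic maps}, Invent. Math. 38 (1976/77),
207--217.

\bibitem{har} R. Hardt, {\it Semi-algebraic local-triviality in
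semi-algebraic mappings}, Amer. J. Math. 102 (1980), 291--302.

\bibitem{jel} Z. Jelonek, {\it The Thom Conjecture for proper
polynomial mappings}, arXiv:1404.7463.

\bibitem{jel1} Z. Jelonek, {\it On semi-equivalence of
generically-finite polynomial mappings}, Math. Z. 283 (2016),
133--142.

\bibitem{mat} J. Mather, {\it Notes on topological stability}, Bull.
Amer. Math. Soc. 49 (2012), 475--506.

\bibitem{nak} I. Nakai, {\it On topological types of polynomial
mappings}, Topology 23 (1984), 45--66.

\bibitem{thom} R. Thom, {\it La stabilit\'e topologique des
applications polynomiales}, Enseign. Math. (2) 8 (1962), 24--33.

\bibitem{ver} J.-L. Verdier, {\it Stratifications de Whitney et
th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.

\end{thebibliography}

\end{document}
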